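\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{How Much Variety Must a Crash Have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that the index has just lost 7\%, and that the stocks, once their market exposure is removed, are scattered by only 2\%. Did correlations go up? Or is this simply what a large move looks like when they stay put? To decide, one needs to know how small the scatter can be if correlations do {\it not} rise. We compute this minimum here.

Let $r_i$ be the daily returns of $N$ stocks and $r_m$ their average. The {\it variety} ${\cal V}$ is their standard deviation across stocks \cite{LM}. Writing $r_i=\beta_i r_m+\epsilon_i$, Lillo, Mantegna, Bouchaud and Potters \cite{LMBP} obtained
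\be
{\cal V}^2\simeq v^2+\Delta\beta^2r_m^2,\qquad
{\cal C}\simeq\frac1{\chi+v^2/r_m^2},\qquad
v^2=\frac1N\sum_i\epsilon_i^2. \label{old}
\ee
Here $\Delta\beta^2$ is the variance of the betas, $\chi=1+\Delta\beta^2$, and ${\cal C}$ measures the average correlation on that day. Eq.~(\ref{old}) leaves the idiosyncratic variety $v$ undetermined. In the simplest one-factor model $v$ is constant, and ${\cal C}$ is then close to one in a crash. The data of \cite{LMBP} show instead that $v$ grows with $|r_m|$, along a V-shaped curve.

It is well known that selecting large moves distorts measured correlations. The distortion has been worked out for Gaussian returns \cite{BGL,LS}, for a shift in market volatility \cite{FR}, and for factor models with fat tails \cite{CPB,MS}. Tests of herding use the dispersion of returns in a similar way \cite{CH,BBT}. Each of these benchmarks depends on a particular model. The natural fat-tailed model with fixed correlations, the elliptical one, is rejected by the data \cite{CB}.

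We replace these benchmarks by one inequality, valid for any number of stocks, any sector structure and any dynamics of the volatility. It shows that bounded correlations and a power-law tail together {\it force} $v$ to grow in proportion to $|r_m|$. The smallest possible slope is found exactly, for every tail exponent larger than two.

The idea is to follow prices during the day. Let $r_i(s)$, $0\le s\le1$, be the return since the open; when $s$ is omitted, $s=1$. We assume that the $r_i(s)$ are continuous square-integrable martingales with covariance rates $c_{ij}(s)$. Drifts are thus neglected, as in \cite{LMBP}. Call $\sigma^2(s)$ the variance rate of the index, and set
\be
\beta_i(s)=\frac{\sum_jc_{ij}(s)}{N\sigma^2(s)},\qquad
\epsilon_i(s)=r_i(s)-\int_0^s\beta_i\,dr_m ,
\ee
with $\beta_i=1$ when $\sigma=0$. The residuals have zero covariation with the index by construction, so no factor model is being assumed. For constant betas they are the residuals of Eq.~(\ref{old}).

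Let $\Gamma(s)$ be the covariance rate matrix of the vector $\epsilon/\sqrt N$. Two numbers describe it:
\be
\phi(s)=\frac{\tr\Gamma(s)}{\sigma^2(s)},\qquad
\lambda_{\max}\big(\Gamma(s)\big)\le\frac{\tr\Gamma(s)}{n}. \label{phin}
\ee
The first is the instantaneous counterpart of $v^2/r_m^2$, with $\phi=\infty$ when $\sigma=0$. The {\it true} correlation at time $s$ is accordingly $1/(\chi+\phi)$. The second, $n\ge1$, is any constant for which the inequality always holds. It counts the independent sources of residual risk. The value $n=1$ is always allowed, while uncorrelated residuals of similar size give $n$ of order $N$.

The answer involves a constant $u_*(p,n)$, defined for $p>2$ as the smallest positive zero of
\be
f_0(u)=\begin{cases}
{}_2F_1\big(-\frac p2,\frac{1-p}2;\frac n2;-nu\big), & p\ge3,\\[4pt]
-u^{(p-1)/2}\,{}_2F_1\big(\frac{1-p}2,\frac{3-p-n}2;\frac32;-\frac1{nu}\big), & 2<p<3.
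\end{cases}\label{f0}
\ee
It is elementary in the most useful cases:
\begin{gather}
u_*(3,n)=\frac13,\qquad
u_*(4,n)=\frac1{3+\sqrt{6(n+3)/(n+2)}},\\
u_*(p,1)=\begin{cases}\tan^2(\pi/2p),&p\ge3,\\ \cot^2(\pi/p),&2<p\le3.\end{cases}
\end{gather}

Fix a threshold $k\ge0$ and let $\ell(s)=(-r_m(s)-k)_+$ be the loss of the index beyond it. A bar will denote the average over days and over times of day with weight $\ell^{p-2}(s)\sigma^2(s)$. This is an average over sell-offs.

\begin{theorem}
Let $p>2$ and $0<\E[\ell^p]<\infty$. For every $\kappa>0$,
\be
\frac{\E[v^2\ell^{p-2}]}{\E[\ell^p]}\ \ge\ \kappa\,u_*(p,n)-\gamma\,\overline{(\kappa-\phi)_+}. \label{main}
\ee
The finite constant $\gamma$ depends only on $p$ and $n$, and equals $2/(p(p-1))$ for $p\le3$.
\end{theorem}

The proof is in Boxes 1 and 2. Nothing is assumed about the size of the correlations, and there is no error term in $N$. For $p=3$, letting $\kappa\to\infty$ gives
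\be
\overline{\phi}\ \le\ 3\,\frac{\E[v^2\ell]}{\E[\ell^3]}. \label{three}
\ee
The right side involves only end-of-day values, yet it limits how weak the true correlations can have been during sell-offs. The factor 3 has a simple origin. By It\^o's formula $\ell^3$ grows on average at the rate $3\ell\sigma^2$, whereas $v^2\ell$ grows at least at the rate $\ell\phi\sigma^2$.

Suppose now that correlations are bounded, in the sense that $\phi\ge\kappa$ at all times. The last term of Eq.~(\ref{main}) then vanishes. This is so, with $\kappa=(1-\varrho^2)/\varrho^2$, if no stock ever has an instantaneous correlation with the index above $\varrho$ in absolute value. Volatility may cluster and may react to the index or to the residuals in any way. Multivariate Student returns are included, and so are GARCH models with Gaussian steps and bounded conditional correlations, by Brownian interpolation of each step.

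Define the tail exponent of crashes, and the relative variety on crash days, by
\be
\alpha=\sup\{p:\E[(-r_m)_+^p]<\infty\},\qquad
F(k)=\frac{\E[v^2\mid r_m<-k]}{\E[r_m^2\mid r_m<-k]}.
\ee

\begin{theorem}
If $\phi\ge\kappa$ and $2<\alpha<\infty$, then
\be
\limsup_{k\to\infty}F(k)\ \ge\ \kappa\,u_*(\alpha,n). \label{floor}
\ee
\end{theorem}

No regularity of the tail is needed (Box 3). The same statement holds for rallies, with their own exponent. In particular, a constant $v$ is impossible unless $\phi$ comes arbitrarily close to zero. The bound cannot be improved (Box 4).

\begin{theorem}
Let $\alpha>2$, $\kappa>0$, and let $1\le n<N$ be an integer. For any constant betas with average one, there is a market obeying Eq.~(\ref{phin}), with $\phi=\kappa$ whenever prices move and with tail exponent $\alpha$, in which
\be
v=\sqrt{\kappa\,u_*(\alpha,n)}\;|r_m| \label{exact}
\ee
on every day whose loss exceeds a fixed threshold. For these $n$, the constant $u_*(p,n)$ in Eq.~(\ref{main}) is also the best possible.
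\end{theorem}

Any steeper slope is obtained by raising $\kappa$. The asymptotic slopes compatible with $\phi\ge\kappa$ are therefore {\it exactly} those not below $\sqrt{\kappa u_*}$. For the inverse cubic law $\alpha=3$ \cite{GMAS}, the minimum is $\sqrt{\kappa/3}$, whatever the number of stocks and the sectors. Elliptical returns are not the extreme case. For a Gaussian vector with $\phi=\kappa$, multiplied by an independent scale, the left side of Eq.~(\ref{main}) at $k=0$ is $\kappa/(p-1)$. At $p=3$ this is $\kappa/2$. Feedback of prices on volatility can lower it to $\kappa/3$, but no further.

We can now complete Eq.~(\ref{old}). Take constant betas, and suppose that the cross term neglected in \cite{LMBP} has zero conditional mean, $\E[\sum_i\beta_i\epsilon_i\mid r_m]=0$. This is automatic for equal betas. Let ${\cal C}(k)$ be the ratio of the means of $r_m^2$ and of $\frac1N\sum_ir_i^2$ over days with $r_m<-k$. Then ${\cal C}(k)=1/(\chi+F(k))$, and
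\begin{align}
\limsup_{k\to\infty}\frac{\E[{\cal V}^2\mid r_m<-k]}{\E[r_m^2\mid r_m<-k]}
&\ \ge\ \Delta\beta^2+\kappa\,u_*(\alpha,n), \label{newV}\\
\liminf_{k\to\infty}{\cal C}(k)&\ \le\ \frac1{\chi+\kappa\,u_*(\alpha,n)}. \label{newC}
\end{align}
Both bounds are attained by the markets of Theorem 3. With no condition on the cross term, Eq.~(\ref{newV}) holds for $n\ge2$ with $\kappa(1-1/n)u_*(\alpha,n-1)$ on the right (Box 3). For equal betas and $\alpha=3$, Eq.~(\ref{newC}) is easy to remember. If the true correlation never exceeds $\rho$, the apparent correlation in extreme crashes cannot settle above
\be
\frac{3\rho}{1+2\rho}.
\ee
A true correlation of $0.25$ can look like $0.5$, but not like $0.6$.

Published figures give an idea of the sizes involved. Ref.~\cite{CPB} reports daily volatilities of $0.91\%$ for the index and $1.66\%$ for the residuals, with $\chi=1.05$. If $\phi$ stayed at the corresponding value $3.3$, the true correlation would be $0.23$. For $\alpha=3$ the slope of $v$ would then be at least $1.05$. The slope fitted on down days in \cite{LMBP}, on another sample, is only $0.30$. If that fit describes the far tail, $\phi$ must at times fall to about $0.27$, which is a true correlation of $0.76$. Seen in this way, the surprise is that the variety grows so {\it little}. This is an illustration and not a statistical test, since the fit covers a limited range of returns.

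The method of proof is Burkholder's: one looks for a superharmonic function lying above the quantity to be bounded \cite{B84}. The closest results compare {\it norms}. Davis \cite{Davis} found the best constants relating a stopped Brownian motion to its stopping time. Ba\~nuelos and Wang \cite{BW} and Os\c{e}kowski \cite{Os} treated orthogonal martingales, where the constant $\cot(\pi/2p)$ of Pichorides \cite{Pi} appears. Such results show that $v$ has large moments if $r_m$ does. They do not show that $v$ is large {\it on the days when the market falls}, which is the content of Eq.~(\ref{main}). For $p\ge3$, $n=1$ and $\phi\ge1$, H\"older's inequality turns Eq.~(\ref{main}), applied to both tails, into the sharp norm bound $\|r_m\|_p\le\cot(\pi/2p)\|v\|_p$. The constant $\tan(\pi/p)$, with a change of regime at $p=3$, also occurs in a recent inequality for the weighted Hilbert transform of even functions \cite{BO}. We have not found Eq.~(\ref{main}) or Eq.~(\ref{floor}) in the literature.

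For risk control, the conclusion is that a market-neutral book cannot count on both stable correlations and a stable variety. If the first holds and the index has a power-law tail, the residual risk must grow with the size of the crash. The limits of this statement should be kept in mind. It does not cover jumps of the index that leave the residuals unaffected, and these are the other possible explanation of a low variety. Also, the bound is optimal for a given tail exponent; a fully specified distribution of the index may impose more.

\section{Technical Box 1: The test function}

Put $\lambda=p(p-1)/2$ and $\mu=(p-2)(p-3)/2$, and define
\be
Qf=2u^2f''-(2p-3)uf'+\lambda f,\qquad Mf=f'+\frac{2u}nf'',\qquad L=Q+M .
\ee
For $U=x^pf(u)$, with $u=w/x^2$ and $x>0$, differentiation gives
\be
\tfrac12U_{xx}=x^{p-2}Qf,\qquad U_w+\frac{2w}nU_{ww}=x^{p-2}Mf. \label{QM}
\ee
The equation $Lf=0$ reads
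\be
2u(u+1/n)f''+\big(1-(2p-3)u\big)f'+\lambda f=0. \label{ode}
\ee
It is hypergeometric in the variable $-nu$, and $f_0$ solves it. Its exponents at $u=0$ are $0$ and $1-n/2$. At infinity, each nonzero solution grows like $u^{p/2}$ or $u^{(p-1)/2}$. Differentiating Eq.~(\ref{ode}) shows that
\be
f''(u)=0\quad\Longrightarrow\quad 2u(u+1/n)f'''(u)=-\mu f'(u). \label{infl}
\ee
We first show that $u_*$ exists, and that
\be
f_0'<0,\qquad f_0''\ge0,\qquad Mf_0\le0 \label{signs}
\ee
on the interval $I=[0,u_*]$ if $p\ge3$, and on $I=[u_*,\infty)$ if $p<3$.

\medskip\noindent{\it The case $p\ge3$.}
For $p=3$, $f_0=1-3u$ and there is nothing to prove. For $p>3$ we have $f_0(0)=1$, $f_0'(0)=-\lambda$ and $f_0''(0)=\lambda\mu n/(n+2)>0$. Let $[0,b)$ be the largest interval on which $f_0>0$, $f_0'<0$ and $f_0''>0$. Since $f_0$ is unbounded, $b$ is finite.

Suppose that $f_0'(b)=0$. Then $f_0(b)>0$ by uniqueness for Eq.~(\ref{ode}), and the equation gives $f_0''(b)<0$, which is impossible. So $f_0'(b)<0$. If $f_0''(b)=0$, Eq.~(\ref{infl}) gives $f_0'''(b)>0$, which is also impossible. Hence $f_0(b)=0$ and $b=u_*$. On $I$ all three terms of $Qf_0$ are nonnegative, so $Mf_0=-Qf_0\le0$.

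\medskip\noindent{\it The case $2<p<3$.}
Now $\mu<0$ and $f_0\sim-u^{(p-1)/2}$ at infinity. Thus $f_0''>0$ for large $u$, and $f_0'\to0$. At a largest zero of $f_0''$ we would have $f_0'<0$, hence $f_0'''<0$ by Eq.~(\ref{infl}), a contradiction. So $f_0''>0$ and $f_0'<0$ on $(0,\infty)$.

The operators in Eq.~(\ref{QM}) commute with $\partial_x$. Therefore $g=Qf_0=-Mf_0$ solves Eq.~(\ref{ode}) with $p-2$ in place of $p$, which replaces $\lambda$ by $\mu$. At infinity,
\[
g\sim\frac{p-1}2\Big(1+\frac{p-3}n\Big)u^{(p-3)/2},
\]
which is positive and tends to zero. If $g$ had a zero, it would have a positive local maximum further to the right. There the equation would give $2u(u+1/n)g''=-\mu g>0$. Hence $g>0$ everywhere.

Finally, suppose that $f_0<0$ everywhere. By Eq.~(\ref{QM}), $x^pf_0(x^{-2})$ is then negative and convex, so it is $O(x)$ as $x\to\infty$. This means $f_0=O(u^{(p-1)/2})$ as $u\to0$. No nonzero solution is that small, because both exponents at $0$ are at most $1/2$. So $f_0$ has a zero, which is unique by monotonicity.

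\medskip
In both cases the zero is simple, and at $p=3$ both formulas in Eq.~(\ref{f0}) vanish at $1/3$. Hence $u_*$ is continuous in $p$. The values for $n=1$ follow from the harmonic functions ${\rm Re}\,(x+iy)^p$ and ${\rm Im}\,(y+ix)^p$, with $u=y^2/x^2$.

Now define the test function on $[0,\infty)$ by
\be
f=f_0/|f_0'(u_*)|\quad\hbox{on }I,\qquad f=u_*-u\quad\hbox{outside }I.
\ee
It is $C^1$, convex and decreasing, with bounded second derivative. Outside $I$ we have $Mf=-1$ and $Lf=\lambda u_*-1-\mu u$. At $u_*$ this last expression equals $(2p-3)u_*-1$, which is nonpositive by Eqs.~(\ref{ode}) and (\ref{signs}). In either case it does not increase as one moves away from $I$, thanks to the sign of $\mu$. With $A=|f'(0)|$ and $q=\max(1,p-2)$, we have therefore shown that
\be
Lf\le0,\quad -A\le Mf\le0,\quad f\ge u_*-u,\quad f\ge-Ku^{(p-q)/2}. \label{props}
\ee
Here and below, $K$ denotes a finite constant. Note that $A=1$ for $p\le3$.

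\section{Technical Box 2: Proof of Eq.~(\ref{main})}

We may assume that $\E[v^2\ell^{p-2}]<\infty$. Let $X=-r_m-k$ and $Z=\epsilon/\sqrt{\kappa N}$, so that $X_+=\ell$ and $|Z|^2=v^2/\kappa$. The covariance rate of $(X,Z)$ is the block-diagonal matrix $\Sigma={\rm diag}(\sigma^2,\Gamma/\kappa)$. Put $a=\tr\Gamma/\kappa$, and define
\[
U(x,z)=x^pf(|z|^2/x^2)\quad(x>0),\qquad U(x,z)=0\quad(x\le0).
\]

\medskip\noindent{\it The drift of $U$.}
Write $w=|z|^2$. Eq.~(\ref{phin}) gives $z^{\sf T}(\Gamma/\kappa)z\le aw/n$, and $U_{ww}\ge0$. Wherever $U$ is smooth and $x>0$, Eq.~(\ref{QM}) thus yields
\[
\tfrac12\tr(\Sigma D^2U)\le x^{p-2}\big(\sigma^2Qf+aMf\big)
=x^{p-2}\big(\sigma^2Lf+(a-\sigma^2)Mf\big).
\]
By Eq.~(\ref{props}),
\be
\tfrac12\tr(\Sigma D^2U)\le A\,x_+^{p-2}(\sigma^2-a)_+ . \label{drift}
\ee

For each fixed $\Sigma$, this also holds on the whole space in the sense of distributions. Indeed, $U$ is locally Lipschitz and its classical second derivatives are locally integrable. Its gradient is continuous across the cone $w=u_*x^2$. Across $x=0$ only $U_x$ can jump, and the jump is downward: $U_x(0^+,z)$ is zero for $p>3$, and a negative multiple of $|z|^{p-1}$ for $p\le3$.

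Convolve Eq.~(\ref{drift}) with a smooth kernel. Apply It\^o's formula up to the first time $\tau_R$ at which $|(X,Z)|=R>k$, with $\tau_R=1$ if there is none. Then remove the smoothing, using uniform convergence on compact sets. Since $U(-k,0)=0$, we get
\be
\E\,U(X,Z)(\tau_R)\le\frac A\kappa\,\E\int_0^1\ell^{p-2}\sigma^2(\kappa-\phi)_+\,ds. \label{stopped}
\ee

\medskip\noindent{\it Removing the stopping time.}
By Eq.~(\ref{props}), $U\ge-KT$, where $T=X_+^q|Z|^{p-q}$. Since $p-q\le2$, we have $T\le X_+^p+|Z|^2X_+^{p-2}$. Hence $T(1)$ is integrable.

Both $q$ and $p-q$ are at least one. We can therefore choose nonnegative, convex, Lipschitz $C^2$ functions $g_j(x)$ and $h_j(z)$ that increase to $x_+^q$ and $|z|^{p-q}$. As $X$ and $Z$ have zero covariation, $g_j(X)h_j(Z)$ is a local submartingale. It is bounded by a multiple of $\sup|X|\sup|Z|$, which is integrable by Doob's $L^2$ inequality. So it is a true submartingale.

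Letting $j\to\infty$ gives $T(\tau_R)\le\E[T(1)\mid{\cal F}_{\tau_R}]$. The negative parts of $U(X,Z)(\tau_R)$ are thus uniformly integrable. By Fatou's lemma, Eq.~(\ref{stopped}) holds with $\tau_R$ replaced by $1$.

\medskip\noindent{\it Conclusion.}
Eq.~(\ref{props}) gives $U(X,Z)\ge u_*\ell^p-v^2\ell^{p-2}/\kappa$. It\^o's formula and Doob's $L^p$ inequality give $\E[\ell^p]=\lambda\,\E\int_0^1\ell^{p-2}\sigma^2ds$. Inserting both proves Eq.~(\ref{main}), with $\gamma=A/\lambda$. For $p=3$ its right side is $\frac13\overline{\min(\phi,\kappa)}$, and Eq.~(\ref{three}) follows by monotone convergence.

\section{Technical Box 3: Proof of Eqs.~(\ref{floor}), (\ref{newV}) and (\ref{newC})}

Suppose that $F(k)\le c$ for all $k\ge k_0>0$, where $0<c<\kappa u_*(\alpha,n)$. By continuity, there is $\delta>0$ such that $\kappa u_*(p,n)\ge(1+\delta)c$ for all $p<\alpha$ close enough to $\alpha$. For such a $p$, let $G(k)=\E[(-r_m-k)_+^p]$. This function is positive and $C^2$, and it tends to zero.

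The weight $\ell^{p-2}$ is a positive mixture of indicators of the events $r_m<-k'$ with $k'\ge k$. For $k\ge k_0$, Theorem 1 and our assumption therefore give
\[
(1+\delta)c\,G\le\E[v^2\ell^{p-2}]\le c\,\E[(\ell+k)^2\ell^{p-2}]
=c\Big(G-\frac{2k}pG'+\frac{k^2}{p(p-1)}G''\Big).
\]
In other words,
\be
\frac{k^2}{p(p-1)}G''-\frac{2k}pG'\ge\delta G. \label{sub}
\ee
Choose $\eta>0$, independent of $p$, with $\eta(\eta+1)/2+\eta\le\delta$. Since $p>2$, the function $H(k)=G(k_0)(k_0/k)^\eta$ satisfies the reverse of Eq.~(\ref{sub}). The difference $G-H$ vanishes at $k_0$ and at infinity, and Eq.~(\ref{sub}) forbids it a positive maximum. Hence $G\le H$, and
\[
\mathbb P(r_m<-2k)\le k^{-p}G(k)\le Kk^{-p-\eta}.
\]
This implies $\alpha\ge p+\eta$, which is false for $p$ close to $\alpha$. Eq.~(\ref{floor}) is proved.

For constant betas one has the exact identities
\[
{\cal V}^2=v^2+\Delta\beta^2r_m^2+\frac{2r_m}N\sum_i\beta_i\epsilon_i,\qquad
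\frac1N\sum_ir_i^2=r_m^2+{\cal V}^2 .
\]
Eqs.~(\ref{newV}) and (\ref{newC}) follow when the cross term has zero conditional mean.

Without that condition, let $\epsilon'$ be the projection of $\epsilon$ orthogonally to the vector $(\beta_i-1)$. Since $r_i-r_m=(\beta_i-1)r_m+\epsilon_i$, we have ${\cal V}^2\ge|\epsilon'|^2/N$. The projected covariance rate satisfies
\[
\tr\Gamma'\ge(1-1/n)\tr\Gamma,\qquad \lambda_{\max}(\Gamma')\le\tr\Gamma'/(n-1).
\]
The proofs above use the residuals only through such bounds and their orthogonality to the index. They therefore apply to $\epsilon'$, with $\kappa(1-1/n)$ and $n-1$.

\section{Box 4: Markets with the least variety}

We prove Theorem 3. Let $\xi=(B,Y)$ be a standard Brownian motion in $\mathbb R\times\mathbb R^n$, started at the origin. Choose orthonormal vectors $e_1,\dots,e_n\in\mathbb R^N$ whose coordinates sum to zero, and set
\[
r_m=-B,\qquad \epsilon=\sqrt{\kappa N/n}\,\sum_jY_je_j,\qquad r_i=\beta_ir_m+\epsilon_i .
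\]
Then $\phi=\kappa$, Eq.~(\ref{phin}) holds, and $v^2=\kappa|Y|^2/n$. With $u=|y|^2/(nx^2)$ and $u_*=u_*(\alpha,n)$, consider the cone
\[
D_\alpha=\{x>0,\ u<u_*\}\quad(\alpha\ge3),\qquad
D_\alpha=\{x>0,\ u>u_*\}\quad(\alpha<3).
\]
Run $\xi$ until it reaches the unit sphere. Stop there if it is not in $D_\alpha$; otherwise stop when it leaves $D_\alpha$. Call this time $\tau_\alpha$. We check below that it is finite. The clock $t=\min(s/(1-s),\tau_\alpha)$ then fits the whole motion into one day, without changing $\phi$ or $n$.

If the final loss $B$ exceeds $1$, the motion must have ended on the surface $u=u_*$. This is Eq.~(\ref{exact}). The symmetry $Y\to-Y$ shows that the cross term has zero conditional mean. It remains to find the tail exponent. The link between exit times from cones and harmonic functions is due to Burkholder \cite{B77}; we give the short argument needed here.

Let $h=x^\alpha|f_0(u)|$, with $p=\alpha$ in Eq.~(\ref{f0}). By Eq.~(\ref{QM}) and Box 1, $h$ is positive and harmonic in $D_\alpha$, and vanishes on its boundary. Its gradient does not vanish on the closed cone, except at the origin. Inside, this follows from homogeneity. On $u=u_*$ it holds because the zero is simple, and on $x=0$ because $h$ behaves there like $x|y|^{\alpha-1}$. Hence, in $D_\alpha$,
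\[
h\le K|\xi|^\alpha,\qquad |\nabla h|\ge|\xi|^{\alpha-1}/K .
\]

For $2\le p<\alpha$ and $\theta=p/\alpha$, it follows that
\[
\Delta h^\theta=-\theta(1-\theta)h^{\theta-2}|\nabla h|^2\le-|\xi|^{p-2}/K .
\]
It\^o's formula for $h^\theta\ge0$, applied from the time the sphere is reached, gives $\E\int_0^{\tau_\alpha}|\xi|^{p-2}dt<\infty$. Taking $p=2$ shows that $\E\tau_\alpha<\infty$. It\^o's formula for $|\xi|^p$ then shows that the stopped motion is bounded in $L^p$. So the market is square-integrable, and its tail exponent is at least $\alpha$.

Conversely, suppose that $\E[B_+^\alpha(\tau_\alpha)]<\infty$. On the event that the sphere is reached inside $D_\alpha$, the process $B$ is from then on a nonnegative, uniformly integrable martingale. The inequalities of Doob and of Burkholder, Davis and Gundy give in turn
\be
\E\sup_{t\le\tau_\alpha}|B|^\alpha<\infty,\qquad
\E\tau_\alpha^{\alpha/2}<\infty,\qquad
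\E\sup_{t\le\tau_\alpha}|\xi|^\alpha<\infty. \label{chain}
\ee
On that event $h(\xi)$ is then a uniformly integrable martingale, which starts positive and ends at zero. This is impossible. Hence the tail exponent is exactly $\alpha$. The argument also shows that $\E\tau_\alpha^{\alpha/2}=\infty$.

Finally, fix $p>2$ and $k=0$, and let $\alpha\downarrow p$. The paths stopped on the sphere contribute at most $\kappa$ to $\E[v^2\ell^{p-2}]$, so
\[
\E[v^2\ell^{p-2}]\le\kappa\,u_*(\alpha,n)\,\E[\ell^p]+\kappa .
\]
Suppose that $\E[\ell^p]$ stayed bounded along a sequence of values of $\alpha$. The inequalities used for Eq.~(\ref{chain}) would bound $\E\tau_\alpha^{p/2}$ along it. Continuity of $u_*$ gives $\liminf\tau_\alpha\ge\tau_p$, so Fatou's lemma would make $\E\tau_p^{p/2}$ finite, which it is not. Thus $\E[\ell^p]\to\infty$, and the left side of Eq.~(\ref{main}) tends to $\kappa u_*(p,n)$. No larger constant is possible.

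\end{document}
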